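\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}

\title{Optimal constants in the translation estimate\\ for fractional Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study the best constant in $\|u(\cdot+y)-u\|_{L^p(\R^n)}\le C[u]_{W^{s,p}(\R^n)}|y|^s$. We determine it within a factor $2.4$ for all $n\ge1$, $s\in(0,1)$ and $p\in[1,\infty)$. For $p\le2$ we find its exact dependence on the dimension, and for $p=1$ we compute it in terms of the Riemann zeta function. We also show that the best constant valid for all $s$ and $p$ at once is $2e^{1/(2en\omega_n)}$ if $n\le5$ and $1/(2\omega_{n-1})$ if $n\ge21$, where $\omega_n$ is the volume of the unit ball. These results address questions of del Teso, G\'omez-Castro and V\'azquez. As applications we obtain a sharp inequality for the fractional perimeter and explicit bounds for Taylor remainders.
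\end{abstract}

\section{Introduction and main results}\label{sec:intro}

A translation by $y$ moves a function $u\in W^{1,p}(\R^n)$ by at most $\|\nabla u\|_p|y|$ in $L^p$, and the constant $1$ in this classical bound is optimal. This paper concerns the optimal constant in the fractional analogue. For $s\in(0,1)$ and $p\in[1,\infty)$, let $W^{s,p}(\R^n)$ consist of the real-valued $u\in L^p(\R^n)$ with finite normalised Gagliardo seminorm
\[
[u]_{W^{s,p}(\R^n)}=\left(s(1-s)\int_{\R^n}\int_{\R^n}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\dd x\dd y\right)^{1/p}.
\]
Del Teso, G\'omez-Castro and V\'azquez \cite[Theorem 1.1]{DGV} proved that
\begin{equation}\label{eq:main}
\|u(\cdot+y)-u\|_p\le C\,[u]_{W^{s,p}(\R^n)}|y|^s\qquad\text{for all }u\in W^{s,p}(\R^n),\ y\in\R^n,
\end{equation}
with $C=4n(n+1)e^{1/(en\omega_n)}$. In \cite[Section 4]{DGV} they ask whether the dependence on $n$ is necessary, and what the optimal constant is.

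Let $C(n,s,p)$ be the least constant in \eqref{eq:main}. We write it as
\begin{equation}\label{eq:Q}
C(n,s,p)=Q(n,s,p)\left(\frac p{K_{n,sp}}\right)^{1/p},\qquad
K_{n,a}:=\int_{\mathbb S^{n-1}}|\theta_1|^a\dd\theta=\frac{2\pi^{\frac{n-1}2}\Gamma(\frac{1+a}2)}{\Gamma(\frac{n+a}2)}.
\end{equation}
Our first result gives its size in the whole range of parameters.

\begin{theorem}\label{thm:order}
For all $n\ge1$, $s\in(0,1)$ and $p\in[1,\infty)$,
\[
\sin1\le Q(n,s,p)\le\min\{2,4^{1-s}\}.
\]
In particular, \eqref{eq:main} holds with $C=2(p/K_{n,sp})^{1/p}$ and fails with $C=0.84\,(p/K_{n,sp})^{1/p}$.
\end{theorem}

We compare this with earlier work. Estimate \eqref{eq:main} with a constant $s^{-1/p}C(n,p)$ is in \cite[Proposition 4]{ADM} for $p=1$ and in \cite[Lemma A.1]{BLP} for general $p$. The recent version in \cite[Lemma 2.1]{FBS} gives $C^p=p\,2^{2p+1}4^n/(s\omega_n)$. The proof in \cite{DGV} gives
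\[
C(n,s,p)\le2^{2-s}n(n+1)\left(\frac p{n\omega_n}\right)^{1/p}.
\]
By Theorem \ref{thm:order} and Stirling's formula, for fixed $s$ and $p$ this last bound is too large by a factor of order $n^{2-s/2}$. Since $K_{n,sp}\le n\omega_n\to0$, the theorem also shows that the dependence on $n$ cannot be dropped for any $s\in(0,1)$ and $p<\infty$.

\medskip
The second result gives exact values.

\begin{theorem}\label{thm:exact}
Let $n\ge1$ and $s\in(0,1)$.
\begin{enumerate}[(a)]
\item If $1\le p\le2$, then $Q(n,s,p)=Q(1,s,p)$.
\item For $p=1$, with $\zeta$ the Riemann zeta function,
\[
C(n,s,1)=\frac{\Gamma(\frac{n+s}2)}{4\pi^{\frac{n-1}2}\,\Gamma(\frac{1+s}2)\,(1-2^{2-s})\,\zeta(s-1)}.
\]
\item For $p=2$, $\displaystyle Q(n,s,2)^2=\frac{2\Gamma(s+\frac12)}{\sqrt\pi\,\Gamma(2-s)}\,\sup_{\tau>0}\frac{\sin^2\tau}{\tau^{2s}}$.
\item For every $p\in[1,\infty)$,
\[
\lim_{s\to0^+}Q(n,s,p)^p=\max\{2,2^{p-1}\},\qquad\lim_{s\to1^-}Q(n,s,p)=1.
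\]
\end{enumerate}
\end{theorem}

Part (c) is a routine consequence of Plancherel's theorem, included for completeness. Part (d) with $p=1$ shows that the number $2$ in Theorem \ref{thm:order} cannot be lowered in any dimension.

\medskip
The constant in \cite[Theorem 1.1]{DGV} works for all $s\in[0,1]$ and $p\in[1,\infty]$ at once. In the limit cases $s=0$, $s=1$ and $p=\infty$, the seminorm means $\|u\|_p$, $\|\nabla u\|_p$ and the H\"older seminorm respectively, and \eqref{eq:main} holds with $C=2$. Let $C_n$ be the least constant valid on this whole range.

\begin{theorem}\label{thm:uniform}
We have
\[
C_n=2\,e^{\frac1{2en\omega_n}}\quad\text{if }1\le n\le5,\qquad\qquad C_n=\frac1{2\omega_{n-1}}\quad\text{if }n\ge21.
\]
The second formula is false for $n=20$. In every dimension, $M_n\le C_n\le2M_n$, where $M_n=\sup_{p\ge1}(p/K_{n,p})^{1/p}$.
\end{theorem}

For $n=1,2,3$ the optimal constants are about $2.19$, $2.06$ and $2.03$, against $9.6$, $25.4$ and $49.4$ in \cite{DGV}. We do not determine $C_n$ exactly for $6\le n\le20$, nor $C(n,s,p)$ for $p\notin\{1,2\}$.

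\medskip
\noindent\textbf{Notation.} We write $\|\cdot\|_p$ for the $L^p$ norm, $e_1$ for the first coordinate vector, $\omega_n$ for the volume of the unit ball, and $\psi=\Gamma'/\Gamma$. The function $a\mapsto K_{n,a}$ is nonincreasing and, by H\"older's inequality, log-convex. Moreover $K_{1,a}=2$, $K_{n,0}=n\omega_n$, $K_{n,1}=2\omega_{n-1}$ and $K_{n,2}=\omega_n$.

\medskip
\noindent\textbf{Structure of the paper.} Two short discussions complete this section. Section \ref{sec:app} contains applications, Section \ref{sec:proofs} the proofs of the three theorems, and Section \ref{sec:open} the remaining questions.

\subsection{Comments on the endpoint limits}

For $u\in C_c^\infty(\R^n)$, the formulas of Bourgain--Brezis--Mironescu \cite{BBM} and Maz'ya--Shaposhnikova \cite{MS} read
\[
\lim_{s\to1^-}[u]^p_{W^{s,p}(\R^n)}=\frac{K_{n,p}}p\|\nabla u\|_p^p,\qquad
\lim_{s\to0^+}[u]^p_{W^{s,p}(\R^n)}=\frac{2n\omega_n}p\|u\|_p^p.
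\]
Combined with the translation estimates of orders $1$ and $0$, they suggest the limits $1$ and $2^{p-1}$ for $Q^p$. Theorem \ref{thm:exact}(d) confirms the first guess, and the second one for $p\ge2$. For $p<2$ the second guess is wrong, because long square waves do better than any fixed function.

\subsection{Related known results and techniques}

The factor $K_{n,sp}$ occurs in Foghem's normalisation of the fractional $p$-Laplacian; see \cite{Fog}, where dimension-free interpolation inequalities between Gagliardo seminorms are proved.

Averaging the triangle inequality over splittings of a translation is a standard device, used for example in \cite{DDGP,FBS}. Cut-off sinusoids serve as test functions in \cite{DDGP}. For $p=1$ our point is to choose the splittings so that all of them are equalities for the triangle wave. Related extremal problems for subadditive functions arise in integer programming \cite{BCDZ}.

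For $p\le2$ the reduction to one dimension rests on Schoenberg's embedding \cite{Sch}. For $p\ge2$ we shift a Gaussian measure, as in Wang's dimension-free Harnack inequality \cite{Wang}. We then interpolate between $L^2$ and $L^\infty$, as in the familiar interpolation proof of Clarkson's inequality, using Stein's theorem \cite{Stein}.

\section{Applications}\label{sec:app}

\subsection{A sharp inequality for the fractional perimeter}

Let $P_s(\Omega)=\int_\Omega\int_{\R^n\setminus\Omega}|x-y|^{-n-s}\dd x\dd y$.

\begin{theorem}
Let $s\in(0,1)$. For every $\Omega\subset\R^n$ of finite measure and every $y\ne0$,
\[
|\Omega\,\triangle\,(\Omega+y)|\le\frac{s(1-s)}{(1-2^{2-s})\,\zeta(s-1)\,K_{n,s}}\,P_s(\Omega)\,|y|^s,
\]
and the constant is optimal.
\end{theorem}

\begin{proof}
The inequality is Theorem \ref{thm:exact}(b) for $u=\mathbf 1_\Omega$. Conversely,
\[
|a-b|=\int_0^\infty\big(|\mathbf 1_{a>\lambda}-\mathbf 1_{b>\lambda}|+|\mathbf 1_{a<-\lambda}-\mathbf 1_{b<-\lambda}|\big)\dd\lambda\qquad(a,b\in\R).
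\]
Hence, for $p=1$, a constant that is valid in \eqref{eq:main} for indicator functions is valid for all $u$.
\end{proof}

\subsection{Taylor expansions and finite differences}

The next statement is a directional form of \cite[Theorem 1.2]{DGV} with an explicit constant. For $k=1$, after division by $h$, it bounds the error of the forward difference quotient.

\begin{theorem}
Let $k\ge1$, $s\in(0,1)$, $p\in[1,\infty)$ and $\theta\in\mathbb S^{n-1}$. If $u\in W^{k,p}(\R^n)$ and $\partial_\theta^ku\in W^{s,p}(\R^n)$, then for $h>0$
\[
\Big\|u(\cdot+h\theta)-\sum_{j=0}^k\frac{h^j}{j!}\partial_\theta^ju\Big\|_p\le\frac{\min\{2,4^{1-s}\}}{(1+s)\cdots(k+s)}\left(\frac p{K_{n,sp}}\right)^{1/p}[\partial_\theta^ku]_{W^{s,p}(\R^n)}\,h^{k+s}.
\]
\end{theorem}

\begin{proof}
The map $t\mapsto u(\cdot+t\theta)$ is $C^k$ with values in $L^p$, so the remainder equals
\[
\frac{h^k}{(k-1)!}\int_0^1(1-t)^{k-1}\big(\partial_\theta^ku(\cdot+th\theta)-\partial_\theta^ku\big)\dd t.
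\]
Apply Minkowski's inequality and Theorem \ref{thm:order}, and evaluate the Beta integral.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

Throughout, $\alpha=sp$ and $\beta=(1-s)p$. For $u\in L^p(\R^n)$, the function $\phi_u(h)=\|u(\cdot+h)-u\|_p$ is bounded, continuous, even and subadditive. Set
\[
E(u)=\int_{\R^n}\frac{\phi_u(h)^p}{|h|^{n+\alpha}}\dd h,\qquad J(u)=\int_0^\infty\frac{\phi_u(te_1)^p}{t^{1+\alpha}}\dd t.
\]
By rotation and scaling,
\begin{equation}\label{eq:inf}
Q(n,s,p)^{-p}=\frac{ps(1-s)}{K_{n,\alpha}}\inf\{E(u):u\in L^p(\R^n),\ \phi_u(e_1)=1\}.
\end{equation}
For even measurable $f\ge0$ and $\xi\ne0$, polar coordinates give
\begin{equation}\label{eq:polar}
\int_{\R^n}\frac{f(\xi\cdot h)}{|h|^{n+\alpha}}\dd h=K_{n,\alpha}|\xi|^\alpha\int_0^\infty\frac{f(t)}{t^{1+\alpha}}\dd t.
\end{equation}
We need four lemmas. The first one contains the one-dimensional estimates.

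\begin{lemma}\label{lem:sub}
Let $\phi:\R\to[0,\infty)$ be continuous, even and subadditive, with $\phi(1)=1$.
\begin{enumerate}[(i)]
\item If $V\ge0$ is nonincreasing on $(0,1)$, then $\int_0^1\phi(t)V(t)\dd t\ge\int_0^1tV(t)\dd t$.
\item With $\Lambda(t)=\operatorname{dist}(t,2\mathbb Z)$, we have $\int_0^\infty\phi(t)t^{-1-s}\dd t\ge\int_0^\infty\Lambda(t)t^{-1-s}\dd t$.
\item $\int_0^1\phi(t)^pt^{-1-\alpha}\dd t$ is at least $1/\beta$ if $\beta\le2$, and at least $2^{1-\beta}$ if $\beta>2$.
\item $\int_1^\infty\phi(t)^pt^{-1-\alpha}\dd t\ge2^{-p-\alpha}/\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the layer-cake formula it suffices to show that $\Phi(r)=\int_0^r(\phi(t)-t)\dd t\ge0$ on $[0,1]$. Let $r$ be the smallest minimiser of $\Phi$ on $[0,1]$, and suppose that $r>0$. The integer $j=\lfloor1/r\rfloor$ satisfies $r\le1/j<2r$, so $r':=1/j-r$ lies in $[0,r)$. The reflection $t\mapsto1/j-t$ preserves $[r',r]$, and
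\[
\phi(t)+\phi(1/j-t)\ge\phi(1/j)\ge1/j=t+(1/j-t).
\]
Integration over $[r',r]$ gives $\Phi(r)\ge\Phi(r')$, contrary to the choice of $r$. Hence $r=0$ and $\Phi\ge0$.

(ii) Evenness and subadditivity give
\begin{equation}\label{eq:pair}
\phi(t)+\phi(t+1)\ge1\qquad(t\in\R).
\end{equation}
Let $V(t)=\sum_{k\ge0}(-1)^k(t+k)^{-1-s}$ for $t>0$. Grouping the terms in pairs and using the convexity of $t^{-1-s}$, we see that $V$ is positive and decreasing. Also $V(t)+V(t+1)=t^{-1-s}$. By (i) and \eqref{eq:pair},
\begin{align*}
\int_0^\infty\frac{\phi(t)}{t^{1+s}}\dd t&=\int_0^1\phi(t)V(t)\dd t+\int_0^\infty\big(\phi(t)+\phi(t+1)\big)V(t+1)\dd t\\
&\ge\int_0^1tV(t)\dd t+\int_0^\infty V(t+1)\dd t.
\end{align*}
Equality holds for $\phi=\Lambda$, since $\Lambda(t)=t$ on $[0,1]$ and $\Lambda(t)+\Lambda(t+1)=1$.

(iii) If $\beta\le2$, then (i) with $V=t^{\beta-2}$ says that $\phi(t)/t$ has mean at least $1$ for the probability measure $\beta t^{\beta-1}\dd t$ on $(0,1)$. By Jensen's inequality so does $(\phi(t)/t)^p$, which is the claim. If $\beta>2$, then $p>2$ and $\mu:=(1+\alpha)/(p-1)\in(0,1)$. By (i) with $V=1$ and H\"older's inequality,
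\[
2^{-p}\le\Big(\int_0^1\phi\dd t\Big)^p\le(1+\mu)^{1-p}\int_0^1\frac{\phi(t)^p}{t^{1+\alpha}}\dd t.
\]
Since $1+\mu\ge2^\mu$, the last integral is at least $2^{-p+1+\alpha}=2^{1-\beta}$.

(iv) By \eqref{eq:pair}, $\phi(t-1)^p+\phi(t)^p\ge2^{1-p}$. Therefore
\[
2\int_1^\infty\frac{\phi(t)^p}{t^{1+\alpha}}\dd t\ge\int_2^\infty\frac{\phi(t-1)^p+\phi(t)^p}{t^{1+\alpha}}\dd t\ge\frac{2^{1-p-\alpha}}\alpha.\qedhere
\]
\end{proof}

Next we compare $E$ with $J$. We use the classical integral
\begin{equation}\label{eq:I}
I_\alpha:=\int_0^\infty\frac{\sin^2t}{t^{1+\alpha}}\dd t=\frac{\sqrt\pi\,\Gamma(1-\frac\alpha2)}{2\alpha\,\Gamma(\frac{1+\alpha}2)}\qquad(0<\alpha<2).
\end{equation}

\begin{lemma}\label{lem:slice}
For every $u\in L^p(\R^n)$ we have $E(u)\ge2^{-\beta}K_{n,\alpha}J(u)$. If $p\le2$, then $E(u)\ge K_{n,\alpha}J(u)$ and
\begin{equation}\label{eq:fourier}
Q(n,s,p)^p\le\frac1{(1-s)\,\alpha I_\alpha}\,\sup_{\tau>0}\frac{\sin^2\tau}{\tau^\alpha}.
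\end{equation}
\end{lemma}

\begin{proof}
For $h=(h_1,h')$ put $\bar h=(h_1,-h')$. Then $\phi_u(2h_1e_1)^p\le2^{p-1}(\phi_u(h)^p+\phi_u(\bar h)^p)$. Integrating against $|h|^{-n-\alpha}$ and using \eqref{eq:polar}, we get $2^\alpha K_{n,\alpha}J(u)\le2^pE(u)$.

If $p\le2$, there is a measurable $m\ge0$ such that
\begin{equation}\label{eq:rep}
\phi_u(h)^p=\int_{\R^n}\sin^2(\xi\cdot h)\,m(\xi)\dd\xi\qquad(h\in\R^n).
\end{equation}
For $p=2$ this is Plancherel's theorem. For $p<2$, the functions $v_\lambda=e^{i\lambda u}-1$ lie in $L^2$, because $|v_\lambda|^2\le2^{2-p}|\lambda u|^p$. By scaling in $\lambda$, there is $c_p>0$ such that
\[
\phi_u(h)^p=c_p\int_0^\infty\|v_\lambda(\cdot+h)-v_\lambda\|_2^2\,\frac{\dd\lambda}{\lambda^{1+p}}.
\]
The theorems of Plancherel and Tonelli now give \eqref{eq:rep}. From \eqref{eq:rep} and \eqref{eq:polar},
\[
E(u)=K_{n,\alpha}I_\alpha\int|\xi|^\alpha m\dd\xi\ge K_{n,\alpha}I_\alpha\int|\xi_1|^\alpha m\dd\xi=K_{n,\alpha}J(u).
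\]
Finally, $\phi_u(e_1)^p\le\sup_\tau(\tau^{-\alpha}\sin^2\tau)\int|\xi|^\alpha m\dd\xi$, and \eqref{eq:fourier} follows from \eqref{eq:inf}.
\end{proof}

For $p\ge2$ we use the following dimension-free inequality. Its factor $2^{p-1}$, in place of the $2^p$ that the triangle inequality gives, is needed for Theorem \ref{thm:uniform}.

\begin{lemma}\label{lem:gauss}
Let $2\le p<\infty$, $q=p/(p-1)$, and let $\gamma$ be the standard Gaussian measure on $\R^n$. For $u\in L^p(\R^n)$, $y\in\R^n$ and $\sigma>0$,
\begin{equation}\label{eq:gauss}
\phi_u(y)^p\le2^{p-1}\exp\Big(\frac{q|y|^2}{8\sigma^2}\Big)\int_{\R^n}\phi_u(\sigma h)^p\dd\gamma(h).
\end{equation}
Consequently,
\begin{equation}\label{eq:smalls}
Q(n,s,p)^{-p}\ge(1-s)\,2^{-(p-1)(1-s)}R(\alpha),\qquad R(\alpha):=\frac{\sqrt\pi\,\Gamma(1+\frac\alpha2)}{\Gamma(\frac{1+\alpha}2)}\ge1.
\end{equation}
\end{lemma}

The proof uses this case of Stein's theorem \cite{Stein}. Let $T_z$, $z_0\le\operatorname{Re}z\le z_1$, be linear operators acting between functions on two $\sigma$-finite measure spaces. Suppose that, for integrable simple $f$ and $g$, the function $z\mapsto\int gT_zf$ is bounded and continuous on the strip and holomorphic inside. Suppose also that $\|T_z\|_{L^2\to L^2}\le N_0$ for $\operatorname{Re}z=z_0$ and $\|T_z\|_{L^\infty\to L^\infty}\le N_1$ for $\operatorname{Re}z=z_1$. Then $\|T_zf\|_p\le N_0^{2/p}N_1^{1-2/p}\|f\|_p$ for such $f$, at $z=\frac2pz_0+(1-\frac2p)z_1$.

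\begin{proof}
By scaling it suffices to prove \eqref{eq:gauss} for $\sigma=1$. Put
\[
D_hv=v(\cdot+\tfrac h2)-v(\cdot-\tfrac h2),\qquad A_hv=\tfrac12\big(v(\cdot+\tfrac h2)+v(\cdot-\tfrac h2)\big),\qquad G=e^{q^2|y|^2/8}.
\]
For $f=f(x,h)$ on $(\R^n\times\R^n,\mathrm dx\otimes\gamma)$ and $z\in\mathbb C$, define
\[
T_zf=\int_{\R^n}\big(e^{z\,h\cdot y/2}A_{y-h}-e^{-z\,h\cdot y/2}A_{y+h}\big)f(\cdot,h)\dd\gamma(h).
\]
By the inequalities of Minkowski and H\"older, $T_z$ is bounded from $L^p(\mathrm dx\otimes\gamma)$ to $L^p(\R^n)$, uniformly on vertical strips. The pairings $\int gT_zf$ are entire functions of $z$.

\smallskip
\noindent\textbf{Step 1: an identity at $z=1$.} Take $f(\cdot,h)=D_hu$. The substitution $h\mapsto-h$ shows that the two terms of $T_1f$ contribute equally. Since $2A_{y-h}D_h=D_y+D_{2h-y}$, shifting $h$ by $y/2$ gives
\begin{equation}\label{eq:identity}
\begin{split}
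T_1f&=\int(D_yu+D_{2h-y}u)\,e^{h\cdot y/2}\dd\gamma(h)\\
&=e^{|y|^2/8}\int(D_yu+D_{2h}u)\dd\gamma(h)=e^{|y|^2/8}D_yu,
\end{split}
\end{equation}
because $D_{2h}u$ is odd in $h$.

\smallskip
\noindent\textbf{Step 2: bounds on two lines.} If $\operatorname{Re}z=q$, then $\|T_z\|_{L^\infty\to L^\infty}\le2\int e^{q\,h\cdot y/2}\dd\gamma=2G$. Now let $z=q/2+i\tau$. Taking Fourier transforms in $x$, we have $\widehat{T_zf}(\xi)=\int m(\xi,h)\hat f(\xi,h)\dd\gamma(h)$, where
\[
m(\xi,h)=e^{z\,h\cdot y/2}\cos\frac{\xi\cdot(y-h)}2-e^{-z\,h\cdot y/2}\cos\frac{\xi\cdot(y+h)}2.
\]
Write $a=e^{-|\xi|^2/2}$ and $b=e^{-\tau^2|y|^2/2}$. Expanding the square and using the symmetry of $\gamma$,
\begin{align*}
\int|m|^2\dd\gamma&=\int e^{q\,h\cdot y/2}\big(1+\cos(\xi\cdot(y-h))\big)\dd\gamma-\int\cos(\tau h\cdot y)\big(\cos(\xi\cdot y)+\cos(\xi\cdot h)\big)\dd\gamma\\
&=G\big(1+a\cos((1-\tfrac q2)\,\xi\cdot y)\big)-b\cos(\xi\cdot y)-ab\cosh(\tau\,\xi\cdot y)\\
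&\le G(1+a)+b(1-a)\le2G,
\end{align*}
since $a,b\le1\le G$. By Cauchy--Schwarz and Plancherel, $\|T_z\|_{L^2\to L^2}\le(2G)^{1/2}$.

\smallskip
\noindent\textbf{Step 3: interpolation.} We have $\frac2p\cdot\frac q2+(1-\frac2p)q=1$. Stein's theorem and density give $\|T_1\|_{L^p\to L^p}^p\le(2G)^{p-1}$. Together with \eqref{eq:identity} and $q^2(p-1)-p=q$, this proves \eqref{eq:gauss}.

\smallskip
\noindent\textbf{Step 4: integration in $\sigma$.} Let $\phi_u(e_1)=1$. Then \eqref{eq:gauss} reads
\[
(2\pi\sigma^2)^{-n/2}\int_{\R^n}\phi_u(h)^pe^{-|h|^2/(2\sigma^2)}\dd h\ge2^{1-p}e^{-q/(8\sigma^2)}.
\]
Integrate against $\sigma^{-1-\alpha}\dd\sigma$, using $\int_0^\infty e^{-c/\sigma^2}\sigma^{-1-r}\dd\sigma=\frac12\Gamma(\frac r2)c^{-r/2}$. The result is
\[
\frac{2^{\alpha/2}\Gamma(\frac{1+\alpha}2)}{\sqrt\pi}\,\frac{E(u)}{K_{n,\alpha}}\ge2^{1-p}\,\frac{\Gamma(1+\frac\alpha2)}\alpha\Big(\frac8q\Big)^{\alpha/2}.
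\]
For $p\ge2$ we have $q^p\le4$, so $q^{\alpha/2}\le2^s$. Hence $\alpha E(u)/K_{n,\alpha}\ge2^{1-p+\alpha-s}R(\alpha)$, which gives \eqref{eq:smalls}. Finally, $R(0)=1$ and $R$ is increasing because $\psi$ is.
\end{proof}

All lower bounds for $Q$ come from periodic functions of one variable.

\begin{lemma}\label{lem:test}
Let $v:\R\to\R$ be bounded, measurable and $P$-periodic, and let $F_v(t)=\frac1P\int_0^P|v(x+t)-v(x)|^p\dd x$. If $F_v(1)>0$, then
\[
Q(n,s,p)^{-p}\le Q(1,s,p)^{-p}\le\frac{ps(1-s)}{F_v(1)}\int_0^\infty\frac{F_v(t)}{t^{1+\alpha}}\dd t.
\]
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\R^d)$ with $\|\chi\|_p=1$, and put $\chi_L=L^{-d/p}\chi(\cdot/L)$. Then $\phi_{\chi_L}(h)\le c\min\{1,|h|/L\}$.

For the first inequality let $d=n-1\ge1$, $w\in W^{s,p}(\R)$ and $u_L(x)=w(x_1)\chi_L(x')$. Then $\phi_{u_L}(e_1)=\phi_w(1)$ and $\phi_{u_L}(h)\le\phi_w(h_1)+c\|w\|_p\min\{1,|h|/L\}$. By Minkowski's inequality and \eqref{eq:polar},
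\[
E(u_L)^{1/p}\le(K_{n,\alpha}J(w))^{1/p}+O(L^{-s}).
\]
Let $L\to\infty$ and use \eqref{eq:inf}, noting that $E(w)=K_{1,\alpha}J(w)$.

For the second inequality let $d=1$ and $w_L=v\chi_L$. The Riemann sums $\sum_{k\in\mathbb Z}|\chi_L(x+kP)|^p$ tend to $1/P$ uniformly in $x$. Hence
\[
\|\chi_L\,(v(\cdot+t)-v)\|_p=(1+o(1))F_v(t)^{1/p}
\]
uniformly in $t$. The left side differs from $\phi_{w_L}(t)$ by at most $c\|v\|_\infty\min\{1,|t|/L\}$. We conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
For $v(x)=\sin(2\tau x)$, the function $F_v(t)$ is a multiple of $|\sin\tau t|^p$. If $\tau>0$ and $\sin\tau\ne0$, Lemma \ref{lem:test} and $|\sin t|\le\min\{t,1\}$ give
\begin{equation}\label{eq:sine}
Q^{-p}\le\frac{\tau^\alpha}{|\sin\tau|^p}\,ps(1-s)\int_0^\infty\frac{|\sin t|^p}{t^{1+\alpha}}\dd t\le\frac{\tau^\alpha}{|\sin\tau|^p}.
\end{equation}
With $\tau=1$ we get $Q\ge\sin1$. For the upper bound we use \eqref{eq:inf}, and apply Lemma \ref{lem:sub} to $\phi(t)=\phi_u(te_1)$.

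\smallskip
\noindent\textbf{Case 1: $p\le2$.} Here $\beta<2$. By Lemma \ref{lem:slice}, Lemma \ref{lem:sub}(iii)--(iv) and the weighted arithmetic-geometric mean inequality,
\[
Q^{-p}\ge s+(1-s)2^{-p(1+s)}\ge2^{-p(1-s^2)}.
\]
Thus $Q\le2^{1-s^2}\le\min\{2,4^{1-s}\}$.

\smallskip
\noindent\textbf{Case 2: $p>2$ and $s\le1/2$.} By \eqref{eq:smalls}, $Q^p\le2^{p-1}/(1-s)\le2^p$. Thus $Q\le2\le4^{1-s}$.

\smallskip
\noindent\textbf{Case 3: $p>2$ and $s>1/2$.} We use the first part of Lemma \ref{lem:slice} and Lemma \ref{lem:sub}(iii). If $\beta>2$, they give $Q^{-p}\ge2s\beta\,4^{-\beta}\ge4^{-\beta}$. If $\beta\le2$, they give $Q^{-p}\ge s2^{-\beta}\ge4^{-\beta}$, since $s\ge4^{s-1}\ge2^{-\beta}$ for $s\in[1/2,1]$. Thus $Q\le4^{1-s}\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
(a) Apply the one-dimensional inequality on almost every line parallel to $e_1$ and integrate. This gives $\phi_u(e_1)^p\le Q(1,s,p)^p\,ps(1-s)J(u)$. By Lemma \ref{lem:slice}, $Q(n,s,p)\le Q(1,s,p)$. The reverse inequality is in Lemma \ref{lem:test}.

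(b) For $p=1$, the indicator $v$ of $[0,1)+2\mathbb Z$ has $F_v=\Lambda$. Lemmas \ref{lem:sub}(ii), \ref{lem:slice} and \ref{lem:test}, followed by an integration by parts, give
\[
Q(n,s,1)^{-1}=s(1-s)\int_0^\infty\frac{\Lambda(t)}{t^{1+s}}\dd t=1+\sum_{k\ge1}(-1)^k\big((k+1)^{1-s}-k^{1-s}\big).
\]
Grouped in pairs, the terms are $O(k^{-1-\operatorname{Re}s})$, locally uniformly in complex $s$. So the right side is holomorphic for $\operatorname{Re}s>0$. For $\operatorname{Re}s>2$ it equals
\[
2\sum_{k\ge1}(-1)^{k-1}k^{1-s}=2(1-2^{2-s})\zeta(s-1).
\]
By analytic continuation, $Q(n,s,1)^{-1}=2(1-2^{2-s})\zeta(s-1)$ for $s\in(0,1)$. Now use \eqref{eq:Q}.

(c) For $p=2$, the first inequality in \eqref{eq:sine} shows that \eqref{eq:fourier} is an equality. Insert \eqref{eq:I}.

(d) By \eqref{eq:sine} and Theorem \ref{thm:order}, $\tau^{-s}\sin\tau\le Q\le4^{1-s}$ for $\tau\in(0,1)$. Let $s\to1$ and then $\tau\to0$ to obtain the second limit.

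As $s\to0$, we have $\limsup Q^p\le2^{p-1}$ for $p\ge2$, by \eqref{eq:smalls}. For $p\le2$ we have $\limsup Q^p\le2$ by \eqref{eq:fourier}, since the supremum there is at most $1$ and $\alpha I_\alpha\to1/2$.

For the lower bound fix $\delta\in(0,1]$. Let $v=\mathbf 1_{[0,\delta)}$ on $[0,1)$, extended by $v(x+1)=-v(x)$. Then $F_v(1)=2^p\delta$, and $F_v(t)=O(t)$ as $t\to0^+$. Moreover $F_v$ is bounded and periodic, with mean
\[
\bar F=\frac14\int_0^2\int_0^2|v(x)-v(x')|^p\dd x\dd x'=2\delta(1-\delta)+2^{p-1}\delta^2.
\]
Since $F_v-\bar F$ has a bounded primitive, $\alpha\int_0^\infty F_v(t)t^{-1-\alpha}\dd t\to\bar F$ as $\alpha\to0$. Lemma \ref{lem:test} gives
\[
\liminf_{s\to0^+}Q^p\ge\frac{2^p}{2(1-\delta)+2^{p-1}\delta}.
\]
The right side equals $2$ at $\delta=1$ and tends to $2^{p-1}$ as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Letting $s\to1$ in Theorem \ref{thm:exact}(d) gives $C_n\ge M_n\ge1/(2\omega_{n-1})$. Since $K_{n,sp}\ge K_{n,p}$ and $M_n\ge1$, Theorem \ref{thm:order} gives $C_n\le2M_n$. Both exact values claimed exceed $2$, so in the upper bounds below we may assume $s\in(0,1)$ and $p<\infty$.

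\smallskip
\noindent\textbf{Case 1: $n\ge20$.} The function $\kappa(a)=-\log K_{n,a}$ is concave. Put
\[
\ell_n=\kappa(1)=-\log(2\omega_{n-1}),\qquad d_n=\kappa'(1)=\tfrac12\big(\psi(\tfrac{n+1}2)-\psi(1)\big).
\]
We claim that
\begin{equation}\label{eq:21}
d_n\ge\log4\quad\text{and}\quad\ell_n\ge1+d_n\qquad\text{for }n\ge21.
\end{equation}
Indeed, $d_{21}=\frac12\sum_{j=1}^{10}\frac1j=1.46\ldots$ and $\ell_{21}=\log\frac{10!}{2\pi^{10}}=2.96\ldots$ Moreover $0\le d_{n+1}-d_n\le d_{n+2}-d_n=\frac1{n+1}$. On the other hand $\ell_{n+1}-\ell_n>\frac12$ for $n\ge21$, because
\[
\frac{\omega_n}{\omega_{n-1}}=\int_{-1}^1(1-t^2)^{\frac{n-1}2}\dd t\le\int_\R e^{-10t^2}\dd t=\sqrt{\frac\pi{10}}<e^{-1/2}.
\]
So \eqref{eq:21} follows by induction. For $n\ge21$, Theorem \ref{thm:order}, concavity and \eqref{eq:21} give
\begin{align*}
p\log C(n,s,p)&\le(p-\alpha)\log4+\log p+\kappa(\alpha)\\
&\le(p-\alpha)d_n+(p-1)+\ell_n+(\alpha-1)d_n\\
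&=\ell_n+(p-1)(1+d_n)\le p\,\ell_n.
\end{align*}
Hence $C_n=e^{\ell_n}=1/(2\omega_{n-1})$.

For $n=20$ we have $1+d_{20}=2.44\ldots>\ell_{20}=2.37\ldots$ Thus $\log p+\kappa(p)-p\ell_{20}$ vanishes at $p=1$ with positive derivative, and $C_{20}\ge M_{20}>1/(2\omega_{19})$.

\smallskip
\noindent\textbf{Case 2: $n\le5$.} Write $S=n\omega_n$. For $p=2eS$, Theorem \ref{thm:exact}(d) gives $C(n,s,p)^p\to2^{p-1}p/S=2^pe$ as $s\to0$. Hence $C_n\ge2e^{1/(2eS)}$. We prove the upper bound in three ranges, using $t\le e^{t/e}$ repeatedly.

\emph{The range $p\le2$.} Here $K_{n,\alpha}\ge\omega_n\ge2\ge p$, so $C(n,s,p)\le Q\le2$.

\emph{The range $s\ge0.72$.} We claim that $p/K_{n,p}\le e^{0.3p}$. Since $\Gamma$ is log-convex, $p/K_{n,p}$ is log-convex in $n$, and it suffices to check $n=1$ and $n=5$. For $n=1$ we have $p/2\le e^{p/(2e)}\le e^{0.3p}$. For $n=5$,
\[
\frac p{K_{5,p}}=\frac{p(p+1)(p+3)}{8\pi^2}\le\frac{(p+\frac43)^3}{8\pi^2}\le\frac{(10/e)^3e^{0.4}}{8\pi^2}\,e^{0.3p}\le e^{0.3p},
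\]
as $(10/e)^3e^{0.4}<75<8\pi^2$. Theorem \ref{thm:order} now gives $C(n,s,p)\le4^{0.28}e^{0.3}<2$.

\emph{The range $p\ge2$, $s\le0.72$.} Put $x=p/(2S)$. Then \eqref{eq:smalls} can be rewritten as
\[
\frac{2^p}{C(n,s,p)^p}\ge(1-s)\,2^{-s}\,\frac{H(\alpha)}x,\qquad H(\alpha):=2^\alpha\,\frac{\Gamma(1+\frac\alpha2)\Gamma(\frac n2)}{\Gamma(\frac{n+\alpha}2)}.
\]
We have $H(0)=1$ and $(\log H)'(\alpha)=\log2+\frac12\big(\psi(1+\frac\alpha2)-\psi(\frac{n+\alpha}2)\big)$. This derivative is at least $\log2$ if $n=1$. If $n\ge2$ it is nondecreasing in $\alpha$, because $\psi'$ is decreasing. So it is bounded below by the following numbers $c_n$:
\[
\begin{array}{c|ccccc}
n&1&2&3&4&5\\\hline
c_n&\log2&\log2&2\log2-1&\log2-\frac12&2\log2-\frac43\\
S&2&2\pi&4\pi&2\pi^2&8\pi^2/3
\end{array}
\]
In each column $c_nS>1.38>7/(2e)$. Since $\alpha=2Ssx$, we get $H(\alpha)\ge e^{7sx/e}$. Therefore
\[
\frac{2^pe^{x/e}}{C(n,s,p)^p}\ge(1-s)\,2^{-s}\,\frac{e^{(1+7s)x/e}}x\ge(1-s)(1+7s)\,2^{-s}.
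\]
The last expression is log-concave in $s$. It equals $1$ at $s=0$, and at $s=0.72$ it equals $1.6912\cdot2^{-0.72}>1$. Hence it is at least $1$ on $[0,0.72]$, and $C(n,s,p)\le2e^{x/(ep)}=2e^{1/(2eS)}$.
\end{proof}

\section{Comments and open problems}\label{sec:open}

\begin{enumerate}
\item For $p=1$ the optimal constant is not attained. For an extremal $u$ with $\phi_u(e_1)=1$, the proof of Lemma \ref{lem:sub}(ii) would force $\phi_u(te_1)+\phi_u((t+1)e_1)=1$ for all $t>0$. But the left side tends to $4\|u\|_1\ge2$ as $t\to\infty$.

\item The value of $Q(1,s,p)$ for $p\notin\{1,2\}$ remains open. For $1<p<2$ it would give the optimal constant in all dimensions, by Theorem \ref{thm:exact}(a).

\item For $p>2$, Lemmas \ref{lem:slice} and \ref{lem:test} give $Q(1,s,p)\le Q(n,s,p)\le2^{1-s}Q(1,s,p)$. We do not know whether $Q$ depends on $n$ in this range.

\item The proof of Theorem \ref{thm:uniform} shows that $C_n\ge\max\{2e^{1/(2en\omega_n)},M_n\}$ for $6\le n\le20$. Is this an equality?
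\end{enumerate}

\end{document}
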